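# Scalar forms of the higher-rank Q3 equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the higher-rank Q3 system closes on a single field, in every rank $N$. The generic solution, Lax pair included, is recovered rationally from this field up to gauge. The field obeys no equation on a strip of width less than $N$. On a strip of width $N$ its shortest equation is unique and has length $N+\frac32(N-1)(N-2)$. In the Boussinesq case the minimal rectangles are $3\times6$, $4\times4$ and $6\times3$, so there is no nine-point analogue of Q3 with $\delta\ne0$ for this field. The degenerate cases, including those of NQC type, are treated as well.

## 1. Introduction

Q3 is the most general equation in the list of Adler, Bobenko and Suris [1] that needs no elliptic parameters. Its soliton solutions are linear combinations of four solutions of the NQC equation [2, 4], and its parameter $\delta$ is proportional to the determinant of the four coefficients. Both equations belong to the level $N=2$ of the lattice Gel'fand–Dikii (GD) hierarchy [3]. At the Boussinesq (BSQ) level $N=3$, the analogue of NQC is a scalar equation on a $3\times3$ stencil.

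Nijhoff [5] carried the construction of Q3 over to $N=3$, building a field $u$ from a $3\times3$ coefficient matrix $\boldsymbol A$. The outcome is an implicit system that couples $u$ to auxiliary fields. Sun, Zhang and Nijhoff [6] recently obtained a closed BSQ-Q3 system with three components. They use a gauge matrix linking two copies of a Lax pair, and the idea of taking its trace as the Q3 variable is theirs. As far as we know, no closure on $u$ alone has been obtained when $\det\boldsymbol A\neq0$. For $N=4$, multi-component lattice GD systems are given in [8], and an elimination down to the $\tau$-function is begun in [9].

Here we treat every $N$ and reduce the number of fields to one. The coefficient matrix has either a fixed determinant $\delta\ne0$ or a fixed rank $k<N$. Let $d$ be the dimension of this set of matrices, so $d=N^2-1$ or $d=k(2N-k)$, and put

$$e=\tfrac12(N-2)(N-3)+d-2N+1. \tag{1.1}$$

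Theorem 1 shows that $u$ obeys no equation on a strip of width less than $N$. On a strip of width $N$ it obeys a unique shortest one, on $N\times(N+e)$ points:

| | $N=2$ | $N=3$ | $N=4$ | $N=5$ |
|---|---|---|---|---|
| $\delta\neq0$ | $2\times2$ | $3\times6$ | $4\times13$ | $5\times23$ |
| rank one | $2\times2$ | $3\times3$ | $4\times5$ | $5\times8$ |

So Q3, NQC and the nine-point BSQ analogue of NQC are the only members of the family with an $N\times N$ stencil. Theorem 2 shows that nothing is lost in passing to $u$: it determines the generic solution rationally, and it satisfies a single-valued recurrence. The new equations are characterised as eliminants of an explicit polynomial system. We do not expand them.

Section 2 sets up the system and identifies it with that of [5] for $N=3$. Section 3 computes its linearisation. The scalar equations are obtained in Section 4, and in Section 5 the Lax pair is recovered from $u$.

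## 2. Constitutive system

### 2.1 The Lax scheme and its solutions

Fix $N\ge2$ and distinct complex numbers $P,Q,a,b$. We write $z=(n,m)$, $\ell=n+m$, $\widetilde f=f(n+1,m)$ and $\widehat f=f(n,m+1)$. Let $E_{ij}$ be the matrix units and put $\Lambda=\lambda E_{1N}+\sum_{i<N}E_{i+1,i}$.

The Lax matrices $L(\lambda)$ and $M(\lambda)$ each equal $\Lambda$ plus an upper triangular matrix independent of $\lambda$. Their determinants are $(-1)^{N-1}(\lambda-P)$ and $(-1)^{N-1}(\lambda-Q)$. The rank $N$ Q3 system is

$$L\widetilde M=M\widehat L,\qquad L(a)\widetilde G=GL(b),\qquad M(a)\widehat G=GM(b),\qquad u=\operatorname{tr}G. \tag{2.1}$$

The rank of $G$ is constant on the lattice. So is its determinant, after $G$ is multiplied by

$$\Big(\frac{a-P}{b-P}\Big)^{n/N}\Big(\frac{a-Q}{b-Q}\Big)^{m/N}.$$

This factor makes all equations for $u$ autonomous. It does not affect algebraic dependence, so we omit it. The value $G_0$ at the origin ranges over a set $\mathcal G$ of dimension $d$, given by $\det G_0=\delta\neq0$ or by $\operatorname{rank}G_0=k$ with $1\le k<N$.

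We describe the solutions on the $r\times s$ rectangle $0\le n<r$, $0\le m<s$ by a finite version of the Grassmannian construction [10]. Let $V=\mathbb C[\lambda]^N$ and set $\deg(\lambda^j\boldsymbol e_i)=Nj+i-1$. There is one monomial in each degree, so "monic" and $V_{<\ell}$ have their usual meaning. Consider chains of subspaces

$$V=A_0\supset\dots\supset A_{r-1},\qquad V=B_0\supset\dots\supset B_{s-1},$$

in which each step has codimension one, $(\lambda-P)A_i\subset A_{i+1}$ and $(\lambda-Q)B_j\subset B_{j+1}$. Each step is a point of $\mathbb P^{N-1}$. The triples $(A_\bullet,B_\bullet,G_0)$ with arbitrary $G_0$ therefore form a smooth irreducible variety $X$ of dimension $(N-1)(r+s-2)+N^2$. Let $X(\mathcal G)$ be the subvariety where $G_0\in\mathcal G$.

The module $K_z=A_n\cap B_m$ has codimension $\ell$. Call the triple *regular* if $K_z\cap V_{<\ell}=0$ for all $z$ in the rectangle. Then $K_z$ has a $\mathbb C[\lambda]$-basis of monic elements of degrees $\ell,\dots,\ell+N-1$. Let $F_z(\lambda)$ be the matrix with these columns, with $F_0=1$. Comparing degrees shows that

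$$\widetilde F=FL,\qquad \widehat F=FM,\qquad G_z=F_z(a)^{-1}G_0F_z(b) \tag{2.2}$$

define a solution of (2.1). Conversely, given a solution, define $F_z$ by (2.2). Its column module lies in those at $(n,0)$ and $(0,m)$, and equals their intersection by codimension. Thus every solution comes from a regular triple.

The trace $u(z)$ does not depend on the choice of basis in $K_z\cap V_{<\ell+N}$. It is invariant under the gauge group $H$ of constant invertible upper triangular matrices, which acts on the chains and conjugates $G_0$. A further lattice direction just adds a further chain, so the system is multidimensionally consistent.

Restriction to a smaller rectangle is a dominant map. For example, $F_{(1,0)}$ identifies $A_1$ with $V$, and the remaining data with arbitrary data for the $(r-1)\times s$ rectangle. Hence algebraic dependence among values of $u$ is invariant under translation.

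### 2.2 Basic objects and their relations

Let $\psi$ be the first column of $F$ and $\varphi$ the last row of $F(a)^{-1}$. Put

$$U=G_{N1}=\varphi G_0\psi(b),\qquad \gamma=L_{11}-M_{11}.$$

The coefficient of $\lambda$ in the $(1,N)$ entry of $L\widetilde M=M\widehat L$ gives $\gamma=\widehat L_{NN}-\widetilde M_{NN}$. Using this and $L(b)=L(a)+(b-a)E_{1N}$, we get

$$\widetilde\psi-\widehat\psi=\gamma\psi,\qquad \widehat\varphi-\widetilde\varphi=\gamma\widehat{\widetilde\varphi},\qquad \widetilde u-u=(b-a)\,\widetilde\varphi\, G_0\psi(b). \tag{2.3}$$

These combine to

$$(b-a)(\widehat U-\widetilde U)=\gamma\,(\widehat{\widetilde u}-\widehat u-\widetilde u+u). \tag{2.4}$$

Except in Section 2.3, we normalise $P=0$, $Q=1$ by an affine change of $\lambda$. Let $g(\kappa)=\sum_{j=1}^Ng_j\kappa^j$ have degree $N$ and satisfy $g(1)=1$. Identify $V$ with $\mathbb C[\kappa]$, letting $\lambda$ act as $g$; polynomial dispersion laws of this kind are used in [7]. The *plane-wave chains*

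$$A_n=\kappa^n\mathbb C[\kappa],\qquad B_m=(\kappa-1)^m\mathbb C[\kappa]$$

are regular.

Suppose $r,s\ge N$. An element of $H$ that fixes the plane-wave $A_\bullet$ is diagonal in the basis $1,\dots,\kappa^{N-1}$. If it also fixes $B_{N-1}$, it has $(\kappa-1)^{N-1}$ as an eigenvector, so it is scalar. Generic orbits thus have dimension $\frac12N(N+1)-1$.

Let $h(r,s)$ be the transcendence degree of the values of $u$ on the rectangle, as functions on $X(\mathcal G)$. Subtracting the orbit dimension from $\dim X(\mathcal G)$ gives

$$h(r,s)\le D(r,s):=rs-(r-N+1)(s-N+1)+e\qquad(r,s\ge N). \tag{2.5}$$

The same bound, with $d=N^2$ in (1.1), holds for the rank of $du$ on $X$.

A matrix of rank one is a limit of matrices of every higher rank. This gives a principle we shall use repeatedly:

$(*)$ *If a Zariski open condition on $X$ is invariant under rescaling $G_0$ and holds at one point with $\operatorname{rank}G_0=1$, then it holds generically on every $X(\mathcal G)$.*

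### 2.3 The KdV and BSQ cases ($N=2,3$)

For $N=2$ the trace obeys Q3 (cf. [5, 6]), here in the form

$$(P-b)u\widehat u+(P-a)\widetilde u\widehat{\widetilde u}-(Q-b)u\widetilde u-(Q-a)\widehat u\widehat{\widetilde u}=(P-Q)\Big(\widetilde u\widehat u+u\widehat{\widetilde u}+\frac{(a-b)^2\det G}{(a-P)(a-Q)}\Big).$$

For $N=3$, denote the parameters of [5] by $p,q,a_0,b_0$, and set $(P,Q,a,b)=-(p^3,q^3,a_0^3,b_0^3)$. As there, $P_a^2=p^3-a_0^3$, and similarly for $P_b,Q_a,Q_b$. Let $\mathcal W$ have columns $\boldsymbol w_b,\boldsymbol t_b,\boldsymbol z_b$, and let $\mathcal V$ have rows $\boldsymbol r_a^t,-\boldsymbol s_a^t,\boldsymbol v_a^t$. The vectorial relations of [5, §3.2] read $P_b\widetilde{\mathcal W}=\mathcal WL(b)$ and $L(a)\widetilde{\mathcal V}=P_a\mathcal V$, where

$$L=\begin{pmatrix}p-\widetilde u_0&-\widetilde u_{1,0}&\lambda+*\\1&p&-u_{0,1}\\0&1&p+u_0\end{pmatrix}$$

and $*$ is fixed by the determinant. The two relations for the field $u$ of [5] are

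$$P_au-P_b\widetilde u=\widetilde{\boldsymbol v}_a^t\boldsymbol A\boldsymbol w_b,\qquad P_bu-P_a\widetilde u=(\boldsymbol s_a+p\boldsymbol v_a)^t\boldsymbol A\widetilde{\boldsymbol w}_b-\boldsymbol v_a^t\boldsymbol A\widetilde{\boldsymbol t}_b .$$

Eliminating $\widetilde u$ and the shifted vectors gives $(a-b)u=\operatorname{tr}\mathcal{V}\boldsymbol A\mathcal W$. The matrix $G=(P_b/P_a)^n(Q_b/Q_a)^m\mathcal V\boldsymbol A\mathcal W$ solves (2.1). So the field of [5] is our $u$, up to an explicit factor.

Conversely, every solution of (2.1) with $N=3$ can be put in this form. Take $\lambda=\kappa^3$ and $\rho=(p+\kappa)^n(q+\kappa)^m$. Normalise the columns $f_i$ of $F$ by $f_i/\rho=\kappa^{i-1}+O(\kappa^{-1})$, and write

$$f_1/\rho=1-u_0\kappa^{-1}+u_{0,1}\kappa^{-2}+\cdots,\qquad f_2/\rho=\kappa-u_{1,0}\kappa^{-1}+\cdots.$$

Expanding $\widetilde F=FL$ gives the displayed matrix $L$.

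## 3. Linearised relations

### 3.1 Tangent vectors

At a regular point of $X$, let $\mathcal T$ be the image of $du$. It is a space of functions on the rectangle. Let $\mathbf 1_j$ be the indicator function of the class $\ell\equiv j\pmod N$.

**Lemma 1.** *The space $\mathcal T$ contains:*

(a) $\operatorname{tr}\big(F_z(a)^{-1}G'F_z(b)\big)$, *for every constant matrix $G'$;*

(b) $\operatorname{tr}(Y_zG_z)$, *where $Y_z=F_z(\mu)^{-1}YF_z(\mu)$, for every constant matrix $Y$ and $\mu\ne P,Q,a,b$;*

(c) $U\mathbf 1_j$, *for every $j$. This function comes from a vector tangent to $X(\mathcal G)$.*

Part (b) is the usual infinitesimal dressing. Part (c) is related to the affine Weyl group Bäcklund transformations of [11].

*Proof.* For (a), vary $G_0$. For the other parts take $\epsilon^2=0$. We move the chains by a matrix $R(\lambda)$ that is invertible near $P$ and $Q$, and replace $G_0$ by $R(a)G_0R(b)^{-1}$.

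For (b), take $R=1+\epsilon Y/(\lambda-\mu)$. The matrix $RF_z\big(1-\epsilon Y_z/(\lambda-\mu)\big)$ has no pole at $\mu$. It differs from $F_z$ only in terms of degree less than $\ell$, so it is the new $F_z$. The variation of $u$ is
$$\big((a-\mu)^{-1}-(b-\mu)^{-1}\big)\operatorname{tr}(Y_zG_z).$$

For (c), take $R=1+\epsilon X_j$, where $X_j$ sends each monomial of degree $\equiv j-1$ to the next monomial and kills the others. This map is $\mathbb C[\lambda]$-linear and traceless, so the motion is tangent to $X(\mathcal G)$. If $\ell\not\equiv j$, the columns of $RF_z$ still have degree less than $\ell+N$, and $u(z)$ is unchanged. If $\ell\equiv j$, a suitable basis is $RF_z(1-\epsilon\lambda E_{1N})$, and $u(z)$ changes by $\epsilon(a-b)U$. ∎

### 3.2 The plane-wave background

Take plane-wave chains. Let $a_i$ and $b_j$ be the roots of $g=a$ and $g=b$, assumed simple. Put

$$\chi(\sigma,\sigma')=\Big(\frac{\sigma}{\sigma'},\frac{\sigma-1}{\sigma'-1}\Big),\qquad (x,y)^z=x^ny^m,$$

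and multiply points of the plane coordinatewise.

Identify $V/(\lambda-\mu)V$ with functions on the roots of $g=\mu$. Then $F_z(\mu)F_z(\mu')^{-1}$ is Lagrange interpolation by polynomials $\kappa^n(\kappa-1)^mf(\kappa)$ with $\deg f<N$. Its entry from a root $\sigma'$ of $g=\mu'$ to a root $\sigma$ of $g=\mu$ is

$$\frac{(\mu-\mu')\,\chi(\sigma,\sigma')^z}{g'(\sigma')(\sigma-\sigma')}.$$

Let $(G_{ij})$ be the matrix of $G_0$ in these coordinates. Parts (a) and (b) of Lemma 1 put the following functions in $\mathcal T$:

$$\chi(b_j,a_i)^z,\qquad \chi(\sigma,\sigma')^z\sum_{i,j}\frac{G_{ij}\,\chi(b_j,a_i)^z}{g'(a_i)(\sigma-a_i)(\sigma'-b_j)}. \tag{3.1}$$

Here $(\sigma,\sigma')$ is a generic point of any component of the curve

$$\mathcal C:\quad \frac{g(\sigma)-g(\sigma')}{\sigma-\sigma'}=0 .$$

This curve is reduced, because its form of top degree is squarefree.

The map $\chi$ has inverse $\sigma'=(1-y)/(x-y)$, $\sigma=x\sigma'$, away from the five lines $x=0,1$, $y=0,1$ and $x=y$. It takes $\mathcal C$ to the curve

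$$\Gamma(x,y)=(x-y)^{N-1}\frac{g(\sigma)-g(\sigma')}{\sigma-\sigma'}=\sum_{j=1}^Ng_j(1-y)^{j-1}(x-y)^{N-j}(1+x+\dots+x^{j-1}), \tag{3.2}$$

of bidegree exactly $(N-1,N-1)$. If $g'(0)g'(1)\neq0$, none of the five lines is a component of $\Gamma$. In that case a polynomial vanishing on $\chi(\mathcal C)$ is divisible by $\Gamma$.

Define

$$w_{ij}=\frac{\chi(b_j,a_i)}{\chi(b_1,a_1)},\qquad Z=\{w_{ij}:2\le i\le N,\ 1\le j\le N\}.$$

Note that $w_{i1}=\chi(a_1,a_i)$ lies on $\Gamma$. Below, $\zeta$ denotes an $N$th root of unity, $\omega=e^{2\pi i/N}$, and $f^\zeta(x,y)=f(\zeta x,\zeta y)$.

**Lemma 2.** *For generic $g$, with suitably labelled roots, the following hold.*

(i) *The polynomials $g-a$, $g-b$ and $g'$ have simple roots, and $g'(0)g'(1)\ne0$.*

(ii) *The $N(N-1)$ points $w_{ij}$ of $Z$ have distinct $y$-coordinates, and $\Gamma(w_{ij})\neq0$ for $i,j\ge2$.*

(iii) *If $w\in Z$ and $\zeta\ne1$, then $\zeta w\notin\Gamma\cup Z$.*

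(iv) *The only common points of all the curves $\Gamma^\zeta$ in $\mathbb P^1\times\mathbb P^1$ are the $N$ points $(\zeta,\zeta)$.*

*Proof.* The conditions are constructible and the space of polynomials $g$ is irreducible. It suffices to verify each on some nonempty Euclidean open set.

For (i)–(iii), take algebraically independent numbers $\rho_2,\dots,\rho_N$. Put $f(\kappa)=\kappa\prod_i(1-\kappa/\rho_i)$ and $g(\kappa)=f(t\kappa)/f(t)$, with $t$ small. Then (i) holds, and

$$a_1=a+O(t),\qquad ta_i=\rho_i+ta/f'(\rho_i)+O(t^2)\quad(i\ge2),$$

with similar formulas for $b_j$. As $t\to0$ we have $\Gamma\to(x-y)^{N-1}$ and, for $i,j\geq2$,

$$w_{i1}\sim\frac t{\rho_i}(a,a-1),\qquad w_{ij}\to\frac{\rho_j}{\rho_i}\Big(\frac ab,\frac{a-1}{b-1}\Big).$$

The limits of $w_{ij}$ are off the diagonal, so $\zeta w_{ij}\notin\Gamma$ for every $\zeta$. At $\zeta w_{i1}$ we have $\sigma\to a$ and $t\sigma'\to\rho_i/\zeta$. For $\zeta\neq1$, $g(\sigma)$ stays bounded while $g(\sigma')\to\infty$, so $\zeta w_{i1}\notin\Gamma$.

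The asymptotics also exclude $\zeta w\in Z$ for $\zeta\ne1$. They separate all $y$-coordinates except those of the points $w_{ii}$. These are separated by

$$\frac{b_i-1}{a_i-1}=1+\frac{t(b-a)}{\rho_if'(\rho_i)}+O(t^2),$$

since the numbers $\rho_if'(\rho_i)=-\rho_i\prod_{l\ne i}(1-\rho_i/\rho_l)$ are distinct.

For (iv), start from $g=\kappa^N$, where $\Gamma=(1-y)^{N-1}(1+x+\dots+x^{N-1})$. There (iv) is immediate, and $\Gamma$ meets $\Gamma^\omega$ at $(1,1)$ with multiplicity $N-1$. For every $g$, formula (3.2) shows that $\Gamma$ has multiplicity at least $N-1$ at $(1,1)$ and that $\Gamma^\omega$ passes through this point. So for nearby $g$ the two curves have no other intersection near $(1,1)$. Symmetry and compactness give (iv). ∎

Fix such a $g$. Each root $c$ of $g'$ gives a branch $(\sigma,\sigma')=(c+t,\,c-t+O(t^2))$ of $\mathcal C$, on which

$$\chi=\Big(1+\frac{2t}c,\ 1+\frac{2t}{c-1}\Big)+O(t^2). \tag{3.3}$$

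These are $N-1$ branches of $\Gamma$ through $(1,1)$, with distinct tangents. We use $\eta=y-1$ as the parameter on each. For $i\geq 2$ define

$$\phi_i=\frac{\sigma-a_1}{\sigma-a_i}\,\Gamma\big(w_{i1}\chi(\sigma,\sigma')\big).$$

Its expansions on the $N-1$ branches form an element of $\eta\,\mathbb C[[\eta]]^{N-1}$.

**Lemma 3.** *The elements $\phi_2,\dots,\phi_N$ are a $\mathbb C[[\eta]]$-basis of $\eta\,\mathbb C[[\eta]]^{N-1}$.*

*Proof.* We must show that their leading coefficients are linearly independent. By (3.3), on the branch at $c$ we have, to first order,

$$w_{i1}\chi(\sigma,\sigma')=\chi\big(a_1+\theta a_1(a_1-1)(c-a_i),\ a_i+\theta a_i(a_i-1)(c-a_1)\big),$$

where $\theta=2t/\big(c(c-1)(a_1-a_i)\big)$. Near $(a_1,a_i)$, the function $\Gamma\circ\chi$ is a unit times $g(\sigma)-g(\sigma')$. Put $\nu_i=1/\big(a_i(a_i-1)g'(a_i)\big)$. Up to nonzero factors depending only on $i$ or only on $c$, the leading coefficient of $\phi_i$ is then

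$$R_i(c)=\nu_1\frac{c-a_1}{c-a_i}-\nu_i .$$

Suppose $\sum_{i\ge2}t_iR_i$ vanishes at the $N-1$ roots of $g'$. Its numerator has degree at most $N-1$, so for some constant $t_0$,

$$\sum_{i\ge2}t_iR_i(c)=t_0\frac{(c-a_1)g'(c)}{g(c)-a}=t_0\Big(1+\sum_{i\ge2}\frac{c-a_1}{c-a_i}\Big).$$

The residues give $t_i\nu_1=t_0$. The value at $c=a_1$ then gives $t_0\sum_{i=1}^N\nu_i=0$. But the residue theorem for $1/\big(\kappa(\kappa-1)(g-a)\big)$ gives $\sum_i\nu_i=1/(a(a-1))\neq0$. Hence all $t_i$ vanish. ∎

### 3.3 The rank of the linearisation

Choose $G_0$ of rank one, with

$$G_{11}=g'(a_1),\qquad G_{i1}=\varepsilon g'(a_i)\quad(i\ge2),$$

and all other entries zero. Divide all functions on the rectangle by $\chi(b_1,a_1)^z$, and call the resulting tangent space $\mathcal T_\varepsilon$.

Pair a function $v$ with a polynomial $C=\sum c(z)x^ny^m$ by $\langle v,C\rangle=\sum v(z)c(z)$. Let $\mathcal R_\varepsilon$ be the annihilator of $\mathcal T_\varepsilon$. By (3.1), every $C\in\mathcal R_\varepsilon$ satisfies

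$$C(w_{ij})=0,\qquad C\circ\chi+\varepsilon S[C]=0\ \text{ on }\mathcal C, \tag{3.4}$$

where

$$S[C]=\sum_{i\ge2}\frac{\sigma-a_1}{\sigma-a_i}\,C(w_{i1}\chi).$$

For small $\varepsilon\ne0$ the space $\mathcal R_\varepsilon$ has constant dimension, and it has a limit $\mathcal R_0$ in the Grassmannian. Each $C_0\in\mathcal R_0$ extends to a holomorphic family $C_0+\varepsilon C_1+\cdots\in\mathcal R_\varepsilon$. The first two orders of (3.4) give

$$C_0=\Gamma C',\qquad C_1\circ\chi=-S[C_0]. \tag{3.5}$$

Here $C'$ has bidegree at most $(r-N,s-N)$.

Let $J=\big(\eta\,\mathbb C[\eta]/(\eta^{N-1})\big)^{N-1}$ be the space of jets on the branches (3.3). Let $J_0\subset J$ consist of the jets of polynomials in $x,y$ that vanish at $(1,1)$. Only the monomials in $x-1$ and $y-1$ of degrees $1,\dots,N-2$ contribute to $J_0$. Therefore

$$\dim J/J_0\ge(N-1)(N-2)-\tfrac12(N-2)(N+1)=\tfrac12(N-2)(N-3).$$

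From (3.4), (3.5) and Lemma 2(ii) we obtain

$$C'(w_{ij})=0\quad(i,j\ge2),\qquad S[\Gamma C']\in J_0. \tag{3.6}$$

These linear conditions are independent, already on polynomials $C'(y)$ of large enough degree. Indeed, let $y_{i1}$ be the $y$-coordinate of $w_{i1}$. Then

$$S[\Gamma C']=\sum_{i\geq2}\phi_i\,C'\big(y_{i1}(1+\eta)\big).$$

By Lemma 2(ii), Lemma 3 and Hermite interpolation, the values $C'(w_{ij})$ and the jet of $S[\Gamma C']$ can be prescribed freely. So for $r\ge N$ and large $s$,

$$\dim\mathcal R_\varepsilon=\dim\mathcal R_0\le(r-N+1)(s-N+1)-(N-1)^2-\tfrac12(N-2)(N-3).$$

The opposite inequality is (2.5) with $d=N^2$. We have proved the following.

**Proposition 4.** *Let $r\ge N$, let $s$ be sufficiently large, and let $\varepsilon\neq0$ be small. At the chosen point of $X$, the kernel of $du$ is the tangent space of the $H$-orbit. The space $\mathcal R_0$ consists exactly of the polynomials $\Gamma C'$ that satisfy (3.6).*

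## 4. Scalar Gel'fand–Dikii analogues of Q3

By Proposition 4 and $(*)$, at a generic point of $X(\mathcal G)$ the kernel of $du$ is the tangent space of the orbit. The orbit lies in $X(\mathcal G)$. Interchanging the two lattice directions as well, we conclude that

$$h(r,s)=D(r,s)\quad\text{if }r,s\ge N\text{ and }\max(r,s)\text{ is large}. \tag{4.1}$$

To reach small rectangles we use concavity. The difference $h(r,s+1)-h(r,s)$ is the transcendence degree of a line of $r$ values over the preceding $s$ lines. By translation invariance it cannot increase with $s$. So $h$ is concave in each variable, with $h(r,0)=h(0,s)=0$.

*Width $N$.* The increments of $h(N,s)$ are integers at most $N$. They do not increase, and by (4.1) they are eventually $N-1$. Hence

$$h(N,s)=\min\{Ns,\ (N-1)s+N-1+e\}. \tag{4.2}$$

*Width less than $N$.* Suppose $h(N-1,s_0)<(N-1)s_0$ for some $s_0$. Concavity in $s$ gives $h(N-1,s)\le(N-2)s+O(1)$. Concavity in $r$ then gives

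$$h(N,s)\le\frac{N(N-2)}{N-1}\,s+O(1).$$

This contradicts (4.2), since $N(N-2)<(N-1)^2$.

*Width greater than $N$.* Fix $s\ge\max(N,N+e-1)$. The concave function $r\mapsto h(r,s)$ agrees with the affine function $D(r,s)$ at $r=N$, by (4.2), and for large $r$, by (4.1). It is bounded above by $D$. So the two agree for all $r\ge N$.

If $e\le2$, these cases and their transposes cover all rectangles. If $e=3$, only $r=s=N+1$ remains. There, concavity gives

$$h(N+1,N+1)\ge\tfrac12\big(h(N+1,N)+h(N+1,N+2)\big)=(N+1)^2-\tfrac32 .$$

Together with (2.5), this gives $h(N+1,N+1)=(N+1)^2-1$.

Finally, the closure of the image of $X(\mathcal G)$ under $u$ is irreducible. When its codimension is one, its ideal has a single irreducible generator. We can now state the first main result.

**Theorem 1.** *Let $N\ge2$, let $P,Q,a,b$ be distinct, and let $e$ be given by (1.1). Consider all solutions of (2.1) with $G_0\in\mathcal G$.*

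1. *If $\min(r,s)<N$, the values of $u$ on an $r\times s$ rectangle are algebraically independent.*
2. *On an $N\times s$ rectangle they are independent if and only if $s<N+e$. On the $N\times(N+e)$ rectangle their relations are generated by one irreducible polynomial, unique up to a constant factor.*
3. *For $r,s\ge N$,*
$$h(r,s)\le rs-\max\{0,\ (r-N+1)(s-N+1)-e\}.$$
*Equality holds if $\min(r,s)=N$, or if $\max(r,s)\ge N+e-1$, or if $e\le3$.*

For $\delta\neq0$ we have $e=\frac32(N-1)(N-2)$, and for rank one we have $e=\frac12(N-2)(N-3)$. In general, $e=0$ only when $N=2$, or when $N=3$ and $k=1$.

**Corollary.** *The field $u$ obeys an equation on an $N\times N$ stencil only for $N=2$, and for $N=3$ with a coefficient matrix of rank one.*

*For Nijhoff's system with $\det\boldsymbol A\ne0$, an $r\times s$ rectangle carries an equation for $u$ if and only if $r,s\ge3$ and $(r-2)(s-2)\ge4$. The minimal rectangles are $3\times6$, $4\times4$ and $6\times3$, and each carries exactly one irreducible equation.*

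The negative statements also exclude non-autonomous and analytic equations, because the values of $u$ fill an open set.

## 5. Recovering the Lax representation

We now work on the square $0\le n,m\le n_0$, with $n_0$ large. The plan is to recognise $U$ inside the tangent space, obtain $\gamma$ from (2.4), and recover the chains from $\gamma$.

**Lemma 5.** *At a generic point of $X(\mathcal G)$, every function in $\mathcal T$ supported on the class $\ell\equiv j$ is a multiple of $U\mathbf 1_j$.*

*Proof.* At a plane wave where $G_{11}$ is the only nonzero entry, $U$ vanishes nowhere. By $(*)$ the same holds generically.

The spaces $\mathcal T$ form a vector bundle on the set where $du$ has maximal rank. By Lemma 1(c), semicontinuity and $(*)$, it is enough to prove that the subspace $\mathcal T^j_\varepsilon\subset\mathcal T_\varepsilon$ supported on the class $j$ has dimension at most one for small $\varepsilon\ne0$. Let $\mathcal T_0^j$ be its limit as $\varepsilon\to0$.

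*Step 1: the limit.* Let $\mathfrak a=\Gamma\prod_{w\in Z}\mathfrak m_w^N$, an ideal sheaf on $\mathbb P^1\times\mathbb P^1$, where $\mathfrak m_w$ is the ideal of $w$. By Proposition 4, its sections of bidegree $(n_0,n_0)$ belong to $\mathcal R_0$. If $v\in\mathcal T_0^j$, then $\langle v,C^\zeta\rangle=\zeta^j\langle v,C\rangle$. So $v$ annihilates the sections of every $\mathfrak a^\zeta$.

Put $\mathfrak b=\sum_\zeta\mathfrak a^\zeta$. For large $n_0$, Serre's vanishing theorem [12, Theorem III.5.2], applied to the kernel of $\bigoplus\mathfrak a^\zeta\to\mathfrak b$, shows that these sections span those of $\mathfrak b$. By Lemma 2(iii) and (iv), $\mathfrak b$ vanishes only at the points $(\zeta,\zeta)$. Near them it is generated by the $\Gamma^\zeta$.

If $N=2$, the two curves of bidegree $(1,1)$ meet in two distinct points, hence transversally. Then $v$ is a combination of $1$ and $(-1)^\ell$, so it is a multiple of $\mathbf 1_j$, and the lemma follows.

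Now let $N\ge3$ and $\zeta\ne1$. By (3.2), $\Gamma$ is smooth at $(\zeta,\zeta)$, and this point corresponds to $\sigma,\sigma'\to\infty$. Write $x=\zeta e^{\xi}$ and $y=xe^{\vartheta}$, and put $\beta_1=g_{N-1}/g_N$, $\beta_2=g_{N-2}/g_N$. Expanding in $t=1/\sigma$ and $t'=1/\sigma'=\zeta t+O(t^2)$ gives

$$N\xi=\beta_1(t'-t)+(\beta_2-\tfrac12\beta_1^2)(t'^2-t^2)+O(t^3),$$

$$\vartheta=(t'-t)+\tfrac12(t'^2-t^2)+O(t^3).$$

So the branch of $\Gamma$ at $(\zeta,\zeta)$ is

$$N\xi=\beta_1\vartheta+\beta\,\frac{\zeta+1}{\zeta-1}\,\vartheta^2+O(\vartheta^3),\qquad\beta=\beta_2-\tfrac12\beta_1(\beta_1+1). \tag{5.1}$$

For generic $g$ we have $\beta\neq0$. Using two different values of $\zeta$, we see that $\mathfrak b$ locally contains $N\xi-\beta_1\vartheta$ and $\vartheta^2$.

Let $\partial$ be the derivation that multiplies $x^ny^m$ by $\tau(z)=m+\beta_1\ell/N$. At $(\zeta,\zeta)$ it is $d/d\vartheta$ along (5.1). The functional $v$ is thus a combination of the values of $C$ and $\partial C$ at the points $(\zeta,\zeta)$. Since $v$ is supported on one class,

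$$\mathcal T^j_0\subset\operatorname{span}\{\mathbf 1_j,\ \tau\mathbf 1_j\}.$$

*Step 2: a first-order obstruction.* Suppose $\dim\mathcal T^j_\varepsilon=2$. Then there is a holomorphic family $\tau\mathbf 1_j+\varepsilon v_1+\cdots\in\mathcal T^j_\varepsilon$.

Let $C_0\in\mathfrak a$ have no monomials of class $j$, and extend it to a family $C_0+\varepsilon C_1+\cdots\in\mathcal R_\varepsilon$. As $\langle v_1,C_0\rangle=0$, the pairing of the two families at order $\varepsilon$ gives

$$0=N\langle\tau\mathbf 1_j,C_1\rangle=\sum_\zeta\zeta^{-j}\,\partial C_1(\zeta,\zeta). \tag{5.2}$$

We evaluate the right side using (3.5). On the branches (3.3), $S[C_0]=O(\eta^2)$. There are at least two such branches, with distinct tangents, so the term $\zeta=1$ vanishes. For $\zeta\ne1$ we have $1/\sigma=\vartheta/(\zeta-1)+O(\vartheta^2)$, whence

$$\partial C_1(\zeta,\zeta)=-\sum_{i\ge2}\Big(\partial C_0(\zeta w_{i1})+\frac{a_i-a_1}{\zeta-1}\,C_0(\zeta w_{i1})\Big).$$

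The terms with $\partial C_0$ cancel in (5.2). This is because $\partial C_0(w_{i1})=0$, and $\sum_\zeta\zeta^{-j}\partial C_0(\zeta w_{i1})=0$ by the choice of $C_0$. We are left with

$$\sum_{i\ge2}(a_i-a_1)\sum_{\zeta\ne1}\frac{\zeta^{-j}\,C_0(\zeta w_{i1})}{\zeta-1}=0. \tag{5.3}$$

By Lemma 2(iii), the ideal $\mathfrak a\,\mathfrak a^{1/\omega}$ does not vanish at $\omega^2w_{21}$. So it contains a polynomial $f$ with $f(\omega^2w_{21})=-\omega^{2j}$ that vanishes at all other points $\zeta w$, $w\in Z$.

Take $C_0=f-\omega^{-j}f^\omega$. This polynomial lies in $\mathfrak a$, has no monomials of class $j$, and fits in the square for large $n_0$. Its only nonzero values in (5.3) are $C_0(\omega w_{21})=\omega^j$ and $C_0(\omega^2w_{21})=-\omega^{2j}$. The left side of (5.3) is therefore

$$(a_2-a_1)\Big(\frac1{\omega-1}-\frac1{\omega^2-1}\Big)\ne0,$$

a contradiction. ∎

Write $\psi_i=\psi_{(i,0)}$, and let $\bar\psi_i$ be its image in the $N$-dimensional space $V/B_N$.

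**Lemma 6.** *For generic chains, an endomorphism $T$ of $V/B_N$ is zero if*

$$\det(T\bar\psi_i,\bar\psi_{i+1},\dots,\bar\psi_{i+N-1})=0\qquad(0\le i\le n_0-N+1).$$

*Proof.* The conclusion is an open condition, so one example suffices. Keep $B_\bullet$ a plane-wave chain. Choose monic $\psi_0,\dots,\psi_{N-1}$ of degrees $0,\dots,N-1$, and put

$$\psi_{i+N}=\lambda\psi_i+\sum_{l=1}^{N-1}c_{il}\psi_{i+l}$$

with arbitrary coefficients $c_{il}$. Then $A_i=\operatorname{span}(\psi_i,\psi_{i+1},\dots)$ is a chain. This family includes the plane wave, so its generic member is regular.

Regularity at $(i+1,N)$ makes $\bar\psi_{i+1},\dots,\bar\psi_{i+N}$ linearly independent. As the $c_{il}$ vary with $i$ fixed, $\bar\psi_{i+N}$ therefore sweeps an affine hyperplane that misses the origin. By induction, the directions of $\bar\psi_N,\dots,\bar\psi_{n_0}$ can be taken jointly generic.

The linear forms $T\mapsto\det(Tv_0,v_1,\dots,v_{N-1})$ span the dual of $\operatorname{End}(V/B_N)$. So $N^2$ disjoint generic blocks of $N$ consecutive vectors force $T=0$. ∎

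**Theorem 2.** *Under the hypotheses of Theorem 1, and for $n_0$ large, the values of $u$ on the square $0\le n,m\le n_0$ generate the field of $H$-invariant rational functions on $X(\mathcal G)$. Thus $u$ determines the generic solution $(L,M,G)$ up to gauge.*

*Moreover, $u(n_0+1,n_0+1)$ is a rational function of the other values of $u$ on the square $0\le n,m\le n_0+1$.*

*Proof.* Restrict to a dense open subset of $X(\mathcal G)$ on which:

- Lemmas 5 and 6 hold;
- $u$ is a submersion onto smooth points of its image;
- $U$ and $\widehat{\widetilde u}-\widehat u-\widetilde u+u$ vanish nowhere;
- for the given chains, the linear map $G_0\mapsto u$ is injective.

The last two conditions hold at a plane wave with only $G_{11}\neq0$, since the points $\chi(b_j,a_i)$ are distinct and have no coordinate equal to $1$. By $(*)$ they hold generically.

Take two points of this subset with the same $u$, and mark the objects of the second with a prime. Both points give the same tangent space to the image of $u$. By Lemmas 1(c) and 5, $U'=t_\ell U$ for a nowhere zero $N$-periodic sequence $t_\ell$. Then (2.4) gives $\gamma'=t_{\ell+1}\gamma$.

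Put $\theta_\ell=t_1\cdots t_\ell$. Along a monotone path from $(0,0)$ to $(n_0,n_0)$, the vectors $\psi_z$ form a basis of $V_{\le2n_0}$. Define a linear map $\Phi$ by $\psi_z'=\theta_\ell\Phi\psi_z$ on the path through $(n_0,0)$. The first relation in (2.3) extends this identity to the whole square.

The space $K_z\cap V_{\le2n_0}$ is spanned by the vectors $\psi$ on a path from $z$ to $(n_0,n_0)$. So $\Phi$ preserves degrees and maps this space onto $K'_z\cap V_{\le2n_0}$.

We claim that $\Phi$ commutes with $\lambda$. On $V_{\le2n_0-N}$ define

$$\nu=\Phi^{-1}\lambda\Phi-c\lambda,\qquad c=t_1\cdots t_N .$$

The leading terms cancel, so $\nu$ raises degrees by at most $N-1$. On its domain, $\nu$ maps $A_i$ into $A_{i+1}$ and $B_N$ into $B_N$. Hence

$$\nu\psi_i\in\operatorname{span}(\psi_{i+1},\dots,\psi_{i+N-1})\qquad(i\le n_0-N+1).$$

By Lemma 6, $\nu$ induces zero on $V/B_N$. On $V/B_1$ it acts as $1-c$, so $c=1$.

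For $i<n_0$, the vector $\nu\psi_i$ now lies in $K_{(i+1,N)}$ and has degree less than $i+1+N$. It vanishes by regularity. Thus $\Phi$ commutes with $\lambda$ on $V_{<n_0}$.

It follows that $\Phi$ agrees with an element of $H$ on $V_{<n_0+N}$. All members of both chains are generated in these degrees, so this element carries the first pair of chains to the second. Injectivity of $G_0\mapsto u$ shows that it also carries $G_0$ to $G_0'$.

Every invariant rational function is therefore constant on the generic fibres of $u$. In characteristic zero this makes it a rational function of $u$.

For the last assertion, fix generic data on the square. The next member $A_{n_0+1}$ is the kernel of a functional $\pi$ on $A_{n_0}/\lambda A_{n_0}$. At $z=(n_0,m)$, the row vector $\pi F_z$ annihilates $L(0)$. So the last row of $L(a)^{-1}$ is $\pi F_z/\big(a\,\pi(\psi_z)\big)$. By (2.3), each value $u(n_0+1,m)$ is a ratio of two linear forms in $\pi$.

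The fibres of the map from $[\pi]\in\mathbb P^{N-1}$ to these values are thus open subsets of linear spaces. By (4.1) the generic fibre is finite, so it is a single point. Hence these values determine $A_{n_0+1}$. In the same way the values $u(n,n_0+1)$, $n\le n_0$, determine $B_{n_0+1}$. Together they determine $u(n_0+1,n_0+1)$. ∎

## 6. Conclusions

In every rank the Q3 system is birationally equivalent, up to gauge, to a system of equations for one scalar field. The price is a larger stencil, whose excess length on the narrowest strip is exactly $e$. For $N=3$ and $\det\boldsymbol A\ne0$ this excess is three, which rules out a nine-point equation for the field of [5]. The excess is also positive for the NQC-type equations as soon as $N\ge4$.

Three questions remain open. When $e>3$, we have proved only the inequality in Theorem 1(3) for the finitely many rectangles with $N<r,s<N+e-1$, and we expect equality there too. We have not determined the least $n_0$ for which Theorem 2 holds. Finally, we do not know a compact explicit expression for the $4\times4$ BSQ equation, or its degree.

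## References

1. V. E. Adler, A. I. Bobenko, Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* **233** (2003) 513–543.
2. F. W. Nijhoff, G. R. W. Quispel, H. W. Capel, Direct linearization of nonlinear difference-difference equations, *Phys. Lett. A* **97** (1983) 125–128.
3. F. W. Nijhoff, V. G. Papageorgiou, H. W. Capel, G. R. W. Quispel, The lattice Gel'fand–Dikii hierarchy, *Inverse Problems* **8** (1992) 597–621.
4. F. W. Nijhoff, J. Atkinson, J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, arXiv:0902.4873.
5. F. W. Nijhoff, A higher-rank version of the Q3 equation, arXiv:1104.1166.
6. P. Sun, C. Zhang, F. W. Nijhoff, On consistency around a $3\times3\times3$ cube and Q3 analogue of the lattice Boussinesq equation, arXiv:2601.05565.
7. D.-J. Zhang, S.-L. Zhao, F. W. Nijhoff, Direct linearization of extended lattice BSQ systems, arXiv:1112.0525.
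8. G. Y. Tela, S.-L. Zhao, D.-J. Zhang, On the fourth-order lattice Gel'fand–Dikii equations, *SIGMA* **19** (2023) 007.
9. P. H. van der Kamp, F. W. Nijhoff, D. I. McLaren, G. R. W. Quispel, On trilinear and quadrilinear equations associated with the lattice Gel'fand–Dikii hierarchy, arXiv:2407.11175.
10. G. Segal, G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* **61** (1985) 5–65.
11. M. Noumi, Y. Yamada, Affine Weyl groups, discrete dynamical systems and Painlevé equations, *Commun. Math. Phys.* **199** (1998) 281–295.
12. R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
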